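# The vanishing viscosity limit of nonlocal ergodic control problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\varepsilon\to0$ in the ergodic Hamilton–Jacobi equation
$$\varepsilon(-\Delta)^su+H(x,\nabla u)=f-\lambda .$$
The limit equation has in general infinitely many solutions. We show that on the torus, for every $s\in(0,1)$ and every Tonelli Hamiltonian, the whole family of normalized solutions converges, with no assumption on the Aubry set. The limit is the unique solution of a max–min problem over critical subsolutions and Mather measures. The value of this problem is the derivative of the ergodic constant at $\varepsilon=0$. The proof covers all symmetric jump operators with full support, and the vanishing discount limit is a special case. It also applies in $\mathbb R^d$ with coercive $f$, where for $H=|p|^m/m$, $m\ge2$, we find the exact Hölder threshold for convergence. Finally, we identify the limit of the parabolic problem on the time scale $1/\varepsilon$.

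## 1. Introduction

This article concerns the small noise limit of ergodic problems for Hamilton–Jacobi equations with fractional diffusion. A model case is
$$\varepsilon(-\Delta)^s u+\frac1m|\nabla u|^m=f-\lambda\quad\text{in }\mathbb R^d,\tag{1.1}$$
where $\varepsilon>0$, $m>1$, and the unknown is the pair $(u,\lambda)$. We write
$$\delta u(x,z)=\tfrac12\big(u(x+z)+u(x-z)\big)-u(x),\qquad -(-\Delta)^su(x)=c_{d,s}\int_{\mathbb R^d}\delta u(x,z)\frac{dz}{|z|^{d+2s}} .$$
Equation (1.1) describes the minimal long-run average of the cost $f(X_t)+|\zeta_t|^{m'}/m'$ for the dynamics $dX_t=-\zeta_t\,dt+dZ_{\varepsilon t}$, where $Z$ is a $2s$-stable process.

For fixed $\varepsilon$, the periodic problem was solved in [6, 8, 9]. Biswas and Topp [12] treated the whole space for $s\in(\frac12,1)$ and continuous $f$ satisfying

- **(F1)** $|f(x)|\le C(1+|x|^\gamma)$ for some $0<\gamma<m(2s-1)$;
- **(F2)** $f(x)\to+\infty$ as $|x|\to\infty$.

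They proved that there is a least $\lambda$ admitting a nonnegative solution, and that this critical solution is unique up to an additive constant. The uniqueness comes from the noise and is lost at $\varepsilon=0$. If $f$ has two isolated minimum points, the limiting eikonal equation already has a continuum of solutions. The *selection problem* asks whether the noise chooses one of them, and which.

For $s=1$ this question goes back to Jauslin, Kreiss and Moser [24]. Convergence is known under nondegeneracy conditions on the Aubry set, such as its being a finite union of hyperbolic orbits [1, 11]. In general it fails: the preprint [26] gives a one-dimensional mechanical counterexample. For the vanishing discount approximation, Davini, Fathi, Iturriaga and Zavidovique [16] proved convergence for all convex coercive Hamiltonians, and Ziliotto [28] showed that convexity is needed. See [13] for a recent variant. Vanishing fractional viscosity has been studied for the Cauchy problem [17], where no selection is involved. We know of no earlier selection theorem for the ergodic problem.

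We show that for $s<1$ the selection problem has a positive answer. We begin with (1.1). For $0<\alpha\le2$, write $f\in\mathcal C^\alpha$ if $f$ is continuous and $|\delta f(x,z)|\le C|z|^\alpha$ for $|z|\le1$, locally uniformly in $x$. This class contains $C^{0,\alpha}_{\rm loc}$ if $\alpha\le1$ and $C^{1,\alpha-1}_{\rm loc}$ if $\alpha>1$.

**Theorem 1.1.** *Let $s\in(\frac12,1)$ and $m>1$. For $f$ satisfying (F1)–(F2), let $(u_\varepsilon,\lambda_\varepsilon)$ be the critical solution of (1.1), normalized by $u_\varepsilon(0)=0$.*

*(i) Suppose that $f\in\mathcal C^\alpha$ with $\alpha>(2s-1)\max\{m,2\}$. Then $u_\varepsilon$ converges locally uniformly to a function $u$, and $\lambda_\varepsilon=\min f+\varepsilon\lambda_1+o(\varepsilon)$, where*
$$\lambda_1=\max\Big\{\min_{a\in\arg\min f}\big[-(-\Delta)^sv(a)\big]\ :\ v\in W^{1,\infty}_{\rm loc},\ \ \tfrac1m|\nabla v|^m\le f-\min f\Big\}.$$
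*Up to an additive constant, $u$ is the only maximizer.*

*(ii) Suppose that $m\ge2$ and $\alpha=m(2s-1)\le2$. Then there is $f\in\mathcal C^\alpha$ satisfying (F1)–(F2) for which $u_\varepsilon$ does not converge.*

Thus the exponent $m(2s-1)$, which limits the growth of $f$ in [12], is also the regularity threshold for selection when $m\ge2$.

Our main result concerns general Hamiltonians on $\mathbb T^d$. Recall that $H$ is *Tonelli* if it is $C^2$, superlinear in $p$, and $D^2_{pp}H>0$. Consider
$$\varepsilon(-\Delta)^su+H(x,\nabla u)=-\lambda\quad\text{in }\mathbb T^d.\tag{1.2}$$
Let $\lambda_0$ be the ergodic constant for $\varepsilon=0$. Let $\mathcal S$ be the set of Lipschitz functions with $H(x,\nabla v)\le-\lambda_0$ a.e., and let $\mathfrak M$ be the set of projected Mather measures (see Section 3). With $\nu(dz)=c_{d,s}|z|^{-d-2s}dz$, put
$$\mathcal J(v,\mu)=\int\Big(\int\delta v(x,z)\,\mu(dx)\Big)\nu(dz),\qquad v\in\mathcal S,\ \mu\in\mathfrak M.\tag{1.3}$$
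We will see that this integral converges, although $v$ is only Lipschitz.

**Theorem 1.2.** *Let $s\in(0,1)$ and let $H$ be a Tonelli Hamiltonian on $\mathbb T^d$. For small $\varepsilon$, (1.2) has a unique solution $(u_\varepsilon,\lambda_\varepsilon)$ with $u_\varepsilon(0)=0$. As $\varepsilon\to0$, $u_\varepsilon$ converges uniformly to a viscosity solution $u$ of $H(x,\nabla u)=-\lambda_0$, and*
$$\lim_{\varepsilon\to0}\frac{\lambda_\varepsilon-\lambda_0}{\varepsilon}=\lambda_1:=\max_{v\in\mathcal S}\,\min_{\mu\in\mathfrak M}\mathcal J(v,\mu).$$
*Up to an additive constant, $u$ is the only maximizer.*

Theorems 1.1(i) and 1.2 follow from Theorem 3.1, which allows general Lévy measures. If $\nu$ is Lebesgue measure on a unit cube, the operator is $u\mapsto\int u\,dx-u$, and the equation is the discounted one. So Theorem 3.1 also contains the convergence theorem of [16] for Hamiltonians satisfying our growth conditions. The theorem gives no rate of convergence, and we do not treat nonsymmetric kernels.

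Our last result describes how the selected solution is reached in time. Let $w^\varepsilon$, $\varepsilon\ge0$, solve
$$\partial_tw+\varepsilon(-\Delta)^sw+H(x,\nabla w)=0,\qquad w(0,\cdot)=w_0\in C(\mathbb T^d).\tag{1.4}$$
By Fathi's theorem [19], $w^0(t)-\lambda_0t$ converges uniformly as $t\to\infty$ to a solution $w_\infty$ of $H(x,\nabla w)=-\lambda_0$. For $\tau>0$ and continuous $g$, let
$$R_\tau g=\sup\Big\{v\in\mathcal S:\ \int(v-g)\,d\mu\le\tau\mathcal J(v,\mu)\ \text{ for all }\mu\in\mathfrak M\Big\}.\tag{1.5}$$

**Theorem 1.3.** *Let $s\in(0,1)$, and let $H$ be a Tonelli Hamiltonian satisfying condition (H) of Section 2. Then $T_t=\lim_{n\to\infty}(R_{t/n})^n$ defines a semigroup on the set of solutions of $H(x,\nabla w)=-\lambda_0$, and*
$$w^\varepsilon(t/\varepsilon,\cdot)-\lambda_0t/\varepsilon\ \longrightarrow\ T_tw_\infty\qquad\text{as }\varepsilon\to0,$$
*uniformly on compact subsets of $(0,\infty)\times\mathbb T^d$. Moreover, $T_tw_\infty-\lambda_1t$ converges exponentially fast as $t\to\infty$ to $u$ plus a constant.*

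This is a controlled analogue of the metastability of Lévy-driven dynamics studied by Imkeller and Pavlyukevich [22].

We now comment on the proof. Testing the perturbed equation against Mather measures is due to Gomes [21]. Combining this with the optimal measures of the perturbed problem is the strategy of [16]. The obstacle for viscous perturbations is that the diffusion term is singular, while Mather measures may be supported on very thin sets. We average the *translates* of a function against these measures, in the spirit of the difference quotient estimates of Evans and Gomes [18]. The average satisfies a differential inequality in the translation variable, and the maximum principle then shows that small jumps are negligible. Large jumps make the max–min problem strict: the maximum of two different maximizers would do strictly better than either. Neither fact has an analogue for $s=1$.

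### Basic notations and organization of the paper

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $a^\pm=\max\{\pm a,0\}$, and $m'=m/(m-1)$. The convolution of $v$ with a standard mollifier supported in $B_\rho$ is $v^\rho$. Functions on $\mathbb T^d$ are identified with periodic functions. Solutions are continuous viscosity solutions in the sense of [7]. At a contact point, the nonlocal term is evaluated on the test function for $|z|\le r$ and on the solution for $|z|>r$, for any small $r>0$.

Section 2 gives estimates that are uniform in $\varepsilon$. Section 3 states the general theorem and studies $\mathcal J$. Section 4 characterizes $\lambda_1$, and Section 5 proves uniqueness of the limit. The counterexample is in Section 6, and Theorem 1.3 is proved in Section 7.

## 2. A priori estimates

We consider the more general problem
$$-\varepsilon Iu+H(x,\nabla u)=f+\varepsilon g_\varepsilon-\lambda\quad\text{in }\mathcal X,\qquad Iu(x)=\int\delta u(x,z)\,\nu(dz),\tag{2.1}$$
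for $\varepsilon\in(0,1]$. Here $f$ is continuous. The functions $g_\varepsilon$ are continuous, uniformly bounded, and converge uniformly to $g$ as $\varepsilon\to0$. They are needed only in Sections 6 and 7. We assume:

**(H)** $H$ is convex in $p$, and there are $m>1$ and $\kappa>0$ such that
$$\kappa^{-1}|p|^m-\kappa\le H(x,p)\le\kappa(1+|p|^m),\qquad |H(x,p)-H(y,p)|\le\kappa|x-y|(1+|p|^m).$$

We work in one of two settings.

**(P)** $\mathcal X=\mathbb T^d$. The measure $\nu$ on $\mathbb R^d\setminus\{0\}$ is symmetric, $\int\min\{|z|^2,1\}\,d\nu<\infty$, and $\nu(U+\mathbb Z^d)>0$ for every nonempty open set $U$. We put $W\equiv1$.

**(E)** $\mathcal X=\mathbb R^d$ and $s\in(\frac12,1)$. We have $\nu=K(z)dz$, with $K$ even and comparable to $|z|^{-d-2s}$, and $f$ satisfies (F1)–(F2). We fix $\beta\in(1+\gamma/m,2s)$ and put $W=(1+|x|^2)^{\beta/2}$. Solutions are required to be coercive and $o(W)$ at infinity. The critical solutions constructed in [12, Section 3] have both properties.

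In both settings, $IW$ is bounded and $\int_{|z|>1}W\,d\nu<\infty$.

Condition (H) implies, for $\theta\in(0,1)$,
$$\begin{aligned}|H(x,p+q)-H(x,p)|&\le C|q|(1+|p|+|q|)^{m-1},\\ \theta H(x,p/\theta)-H(x,p)&\ge(1-\theta)(c|p|^m-C).\end{aligned}\tag{2.2}$$
For the second inequality take $\xi\in\partial_pH(x,p)$. The left side is at least $(1-\theta)(\xi\cdot p-H(x,p))$. By (H), $\xi\cdot p-H(x,p)\ge c|\xi|^{m'}-C$ and $|\xi|^{m'}\ge c|p|^m-C$.

The next lemma follows an argument of [6, 12]. We include it to show that ellipticity is not used.

**Lemma 2.1.** *Let $M,R\ge1$. Consider the continuous functions $w$ with $|w|\le MW$ that satisfy*
$$-M\le-\varepsilon Iw+\tau^{-1}H(x,\tau\nabla w)\le M\quad\text{in }B_{R+3}$$
*for some $\varepsilon\in(0,1]$ and $\tau\ge1$. They form an equicontinuous family on $B_R$.*

*Proof.* Let $N=2M\max_{\bar B_{R+3}}W$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $B_R$ and to $1$ outside $B_{R+1/2}$. For $\theta\in(\frac12,1)$ and $\Lambda\ge4N$, let $(x,y)$ maximize
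$$\Phi(x,y)=\theta w(x)-w(y)-\Lambda|x-y|-2N\chi(x)$$
over $\bar B_{R+3}\times\bar B_{R+3}$. Comparison with $\Phi(0,0)$ gives $|x|<R+\frac12$ and $|x-y|\le2N/\Lambda$.

Suppose that $x\ne y$, and let $p=\Lambda(x-y)/|x-y|$. Maximality gives
$$\theta\,\delta w(x,z)-\delta w(y,z)\le2N\delta\chi(x,z)\qquad\text{for }|z|\le1.$$
The integrals over $|z|>1$ are bounded. Subtracting the viscosity inequalities, we get
$$\theta H\big(x,\tau(p+2N\nabla\chi(x))/\theta\big)-H(y,\tau p)\le C\tau .$$
By (H) and (2.2), the left side is at least $\tau^m\Lambda^m\big(c(1-\theta)-C/\Lambda\big)-C$. This is a contradiction for $\Lambda=\Lambda(\theta,M,R)$ large.

Hence $x=y$ and $\max\Phi\le(1-\theta)N$. It follows that $w(x)-w(y)\le\Lambda|x-y|+2(1-\theta)N$ for all $x,y\in B_R$. Since $\theta$ is arbitrary, the lemma follows. ∎

**Proposition 2.2.** *Let $(u_\varepsilon,\lambda_\varepsilon)$ solve (2.1), with $u_\varepsilon(0)=0$. Then, uniformly in $\varepsilon$,*
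$$|\lambda_\varepsilon|\le C,\qquad -C\le u_\varepsilon\le CW,$$
*and $\{u_\varepsilon\}$ is locally equicontinuous. Every limit $(u,\lambda)$ as $\varepsilon\to0$ solves $H(x,\nabla u)=f-\lambda$.*

*Proof.* Let $x_\varepsilon$ minimize $u_\varepsilon$, and let $y_\varepsilon$ maximize $u_\varepsilon-W$. Testing the equation at these points gives
$$f(x_\varepsilon)-C\le\lambda_\varepsilon\le f(y_\varepsilon)-H(y_\varepsilon,\nabla W(y_\varepsilon))+C .$$
In case (E) we have $f\to+\infty$ and $f-H(\cdot,\nabla W)\to-\infty$ at infinity, because $m(\beta-1)>\gamma$. So in both cases $\lambda_\varepsilon$ is bounded, and we may take $x_\varepsilon,y_\varepsilon$ in a fixed ball $B_{R}$. With $\tau_\varepsilon=1+\max_{\bar B_{R}}|u_\varepsilon|$, we obtain $-\tau_\varepsilon\le u_\varepsilon\le\tau_\varepsilon+W$.

Suppose that $\tau_\varepsilon\to\infty$ along a sequence. By Lemma 2.1, a subsequence of $u_\varepsilon/\tau_\varepsilon$ converges locally uniformly to some $w$, with $w(0)=0$ and $\max_{\bar B_{R}}|w|=1$. Divide the equation by $\tau_\varepsilon^m$ and use (H). In the limit, $|\nabla w|\le0$ in the viscosity sense, so $w$ is constant, a contradiction.

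Thus $\tau_\varepsilon$ is bounded. Lemma 2.1 with $\tau=1$ and the stability of viscosity solutions complete the proof. ∎

**Remark 2.1.** In case (P), solutions exist by the usual vanishing discount method [8, 25]. The discounted solutions $w_a$ satisfy $|aw_a|\le C$, and the proof above gives compactness of $w_a-w_a(0)$.

## 3. The general set up. Mather measures and the limit functional

Define the Lagrangian
$$L(x,\xi)=f(x)+\sup_p\{\xi\cdot p-H(x,p)\}.$$
It is continuous, and $L\ge f+c|\xi|^{m'}-C$.

Let $\lambda_0$ be the supremum of all $\lambda$ for which $H(x,\nabla v)\le f-\lambda$ a.e. has a locally Lipschitz solution on $\mathcal X$. It is finite by (H). Let $\mathcal S$ be the set of such functions $v$ for $\lambda=\lambda_0$. The set $\mathcal S$ is nonempty by the Arzelà–Ascoli theorem and convexity, and it is closed under maxima. Its elements satisfy
$$|\nabla v|\le C\ \text{ in case (P)},\qquad |\nabla v|\le C(1+|x|^{\gamma/m})\ \text{ in case (E)}.\tag{3.1}$$

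For $\varepsilon\ge0$, call a probability measure $\pi$ on $\mathcal X\times\mathbb R^d$ *$\varepsilon$-closed* if $\int L\,d\pi<\infty$ and
$$\int\xi\cdot\nabla\phi(x)\,d\pi=\varepsilon\int I\phi(x)\,d\pi\qquad\text{for all }\phi\in C_c^\infty(\mathcal X).$$
For $\varepsilon>0$ this is the equation for stationary laws of state and control. For $\varepsilon=0$ we say *closed*. Following Mañé [27], a *Mather measure* is a closed measure with $\int L\,d\pi=\lambda_0$. The set of $x$-marginals of Mather measures is denoted by $\mathfrak M$.

Our regularity assumption is a semiconcavity condition.

**(S)** There are $k\ge2$ and $\alpha\in[0,k]$ such that, for $|z|,|q|\le1$ and locally uniformly in $(x,\xi)$,
$$\tfrac12\big(L(x+z,\xi+q)+L(x-z,\xi-q)\big)-L(x,\xi)\le C\big(|z|^\alpha+|q|^{k'}\big).$$

For $\alpha=0$ this condition is void. For $L\in C^2$ it holds with $\alpha=k=2$. We put $\sigma=1+\alpha/k\in[1,2]$ and require
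$$\int_{B_1}|z|^\sigma\,\nu(dz)<\infty .\tag{3.2}$$
So if $L\in C^2$, every Lévy measure in (P) is allowed. For the fractional Laplacian with $s<\frac12$, no regularity beyond (H) is needed.

With $\mathcal J$ defined by (1.3), set
$$\mathcal J_g(v,\mu)=\mathcal J(v,\mu)+\int g\,d\mu,\qquad J(v)=\min_{\mu\in\mathfrak M}\mathcal J_g(v,\mu).$$

**Theorem 3.1.** *Assume (H), (S), (3.2), and either (P) or (E). Let $(u_\varepsilon,\lambda_\varepsilon)$ be any solutions of (2.1) with $u_\varepsilon(0)=0$.*

*(a) The functional $J$ has a unique maximizer $u$ in $\mathcal S$ with $u(0)=0$. It solves $H(x,\nabla u)=f-\lambda_0$, and $u_\varepsilon\to u$ locally uniformly.*

*(b) $\lambda_\varepsilon=\lambda_0+\varepsilon\lambda_1+o(\varepsilon)$, where $\lambda_1=J(u)$.*

*(c) Let $\pi_\varepsilon$ minimize $\int(L+\varepsilon g_\varepsilon)\,d\pi$ among $\varepsilon$-closed measures. Every limit point of $\pi_\varepsilon$ is a Mather measure, and its marginal $\mu_*$ satisfies*
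$$\mathcal J_g(v,\mu_*)\le\lambda_1\le\mathcal J_g(u,\mu)\qquad\text{for all }v\in\mathcal S,\ \mu\in\mathfrak M.$$

### 3.1. Closed measures

This subsection does not use (S) or (3.2).

Let $\mathcal S_c$ be the set of compactly supported elements of $\mathcal S$, so that $\mathcal S_c=\mathcal S$ in case (P). In case (E), we have $H(x,p)\le f(x)-\lambda_0$ for $|p|\le1$ and $|x|$ large. Hence, for $v\in\mathcal S$ and large $N$,
$$v_N=\max\big\{-(N-|x|)^+,\ \min\{v,(N-|x|)^+\}\big\}\in\mathcal S_c .\tag{3.3}$$
On any given compact set, $v_N=v$ for large $N$.

We use the following form of the minimax theorem [2, Chapter 6]. Suppose that $\Phi(\pi,\phi)$ is affine in each variable on a product of convex sets, and that each $\Phi(\cdot,\phi)$ has compact sublevel sets. Then $\min_\pi\sup_\phi\Phi=\sup_\phi\min_\pi\Phi$. Apply this to
$$\Phi(\pi,\phi)=\int(L+\varepsilon g_\varepsilon+\varepsilon I\phi-\xi\cdot\nabla\phi)\,d\pi,$$
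whose integrand is continuous and coercive. For $\varepsilon\ge0$ we obtain
$$\min_{\pi\ \varepsilon\text{-closed}}\int(L+\varepsilon g_\varepsilon)\,d\pi=\sup_{\phi\in C_c^\infty}\ \min_{x}\big[f+\varepsilon g_\varepsilon+\varepsilon I\phi-H(x,\nabla\phi)\big].\tag{3.4}$$

**Lemma 3.2.** *(i) The minimum of $\int L\,d\pi$ over closed measures is $\lambda_0$. All Mather measures are supported in one compact set, and $\mathfrak M$ is weakly compact.*

*(ii) Let $v,\tilde v\in\mathcal S$ and $\mu\in\mathfrak M$. The restrictions of $\mu$ to $\{v\ge\tilde v\}$ and to $\{v<\tilde v\}$ are nonnegative multiples of elements of $\mathfrak M$.*

*Proof.* (i) By (3.4), the minimum is at most $\lambda_0$. For $v\in\mathcal S_c$ put
$$e_\rho=L-\lambda_0-\xi\cdot\nabla v^\rho.$$
Since $\xi\cdot\nabla v\le L(\cdot,\xi)-\lambda_0$ a.e., we have $e_\rho\ge-o(1)$ on compact sets as $\rho\to0$. Since $v$ is Lipschitz, $e_\rho\ge1$ outside a compact set $\mathscr K$ independent of $\rho$. For closed $\pi$,
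$$\int e_\rho\,d\pi=\int L\,d\pi-\lambda_0.$$
Hence $\int L\,d\pi\ge\lambda_0$. If equality holds, then $e_\rho\to0$ in $L^1(\pi)$, and $\pi$ is supported in $\mathscr K$. Fixing one $v$ gives a common compact support, and compactness of $\mathfrak M$ follows.

(ii) Let $\pi$ be a Mather measure with marginal $\mu$. By (3.3), we may assume that $v,\tilde v\in\mathcal S_c$. Put $h=v-\tilde v$. Subtracting the functions $e_\rho$ for $v$ and $\tilde v$ shows that $\xi\cdot\nabla h^\rho\to0$ in $L^1(\pi)$.

Test closedness with $F(h^\rho)\phi$, where $F$ is smooth, and let $\rho\to0$. This gives
$$\int F(h)\,\xi\cdot\nabla\phi\,d\pi=0.$$
By bounded convergence, the same holds for $F=\mathbf 1_{[0,\infty)}$. So the two restrictions of $\pi$ are multiples of closed measures. Each of these has cost at least $\lambda_0$, and their average has cost $\lambda_0$. Therefore both are Mather measures. ∎

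**Lemma 3.3.** *The minimizers $\pi_\varepsilon$ in (3.4) satisfy $\int(L+\varepsilon g_\varepsilon)\,d\pi_\varepsilon\le\lambda_\varepsilon$. They form a tight family whose limit points are Mather measures. Moreover, $\lambda_\varepsilon\to\lambda_0$.*

*Proof.* Testing (2.1) at a minimum point of $u_\varepsilon-\phi$ shows that the right side of (3.4) is at most $\lambda_\varepsilon$. Thus $\int L\,d\pi_\varepsilon$ is bounded. It follows that $\{\pi_\varepsilon\}$ is tight and that $|\xi|$ is uniformly integrable.

Along any sequence with $\pi_\varepsilon\to\pi_*$ and $\lambda_\varepsilon\to\lambda$, the measure $\pi_*$ is therefore closed, and $\lambda_0\le\int L\,d\pi_*\le\lambda$. On the other hand, $\lambda\le\lambda_0$ by Proposition 2.2 and the definition of $\lambda_0$. ∎

### 3.2. Averages of translates

For a function $w$ and a probability measure $\pi$, define
$$\Psi[w,\pi](z)=\frac12\int\big(w(x+z)+w(x-z)\big)\,d\pi,\qquad z\in\mathbb R^d .$$
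If $\pi$ has marginal $\mu$, then $\mathcal J(v,\mu)=I\Psi[v,\pi](0)$.

Let $w\in C_c^\infty(\mathcal X)$, let $\pi$ be $\varepsilon$-closed, and put $\Psi=\Psi[w,\pi]$. Testing with the translates of $w$ gives, for every $q\in\mathbb R^d$,
$$\frac12\sum_\pm\int(\xi\pm q)\cdot\nabla w(x\pm z)\,d\pi=\varepsilon I\Psi(z)+q\cdot\nabla\Psi(z).\tag{3.5}$$
If $\pi$ is a Mather measure, it has compact support, so (3.5) holds with $\varepsilon=0$ for every smooth $w$ on $\mathcal X$.

Given $C_0>0$, set
$$q(z)=|z|^{\alpha/k'}\frac z{|z|},\qquad \varpi(z)=C_0|z|^\alpha\quad(z\ne0),\qquad q(0)=0,\quad\varpi(0)=0 .$$
For $q=\pm q(z)$, the left side in (S) is at most $\varpi(z)$ on any given compact set, provided $C_0$ is large enough.

**Lemma 3.4.** *(i) Let $v\in\mathcal S_c$. There is $C_0$ such that, for every $\varepsilon\ge0$ and every $\varepsilon$-closed $\pi$, the function $\Psi=\Psi[v^\rho,\pi]$ satisfies*
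$$\varepsilon I\Psi\pm q\cdot\nabla\Psi\le\int L\,d\pi-\lambda_0+\varpi+o(1)\qquad\text{in }\bar B_1 .\tag{3.6}$$
*Here $o(1)\to0$ as $\rho\to0$, uniformly in $z$, $\varepsilon$ and $\pi$.*

*(ii) There is $C$ such that*
$$\Big|\int\delta v(x,z)\,\mu(dx)\Big|\le C|z|^\sigma\qquad\text{for all }|z|\le1,\ v\in\mathcal S,\ \mu\in\mathfrak M.$$
*The functional $\mathcal J$ is bounded on $\mathcal S\times\mathfrak M$. It is jointly continuous for locally uniform convergence of $v$ and weak convergence of $\mu$.*

*Proof.* (i) By (3.5), it suffices to show that for $q=\pm q(z)$ and all $(x,\xi)$,
$$\frac12\sum_\pm(\xi\pm q)\cdot\nabla v^\rho(x\pm z)\le L(x,\xi)-\lambda_0+\varpi(z)+o(1).$$
Outside a compact set, the left side is at most $\operatorname{Lip}(v)(|\xi|+1)\le L(x,\xi)-\lambda_0$. On that compact set, it is at most
$$\frac12\sum_\pm L(x\pm z,\xi\pm q)-\lambda_0+o(1),$$
and (S) applies.

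(ii) Let $\pi$ be a Mather measure. By (3.3), we may assume that $v\in\mathcal S_c$. In the proof of (i) we now need (S) only on the common support of the Mather measures, so $C_0$ is independent of $v$ and $\pi$.

Let $\rho\to0$ in (3.6), with $\varepsilon=0$. The radial derivative of $\Psi[v,\pi]$ is then bounded in absolute value by $C_0|z|^{\alpha-\alpha/k'}=C_0|z|^{\sigma-1}$. Integration gives the estimate. The remaining claims follow from (3.1), (3.2) and dominated convergence. ∎

## 4. Characterization of $\lambda_1$

The following lemma is the step at which the small jumps are discarded.

**Lemma 4.1.** *Let $\varepsilon_n\downarrow0$ and let $\ell_n\in\mathbb R$ satisfy $\varepsilon_n\ell_n\to0$. Let $\Psi_n$ be smooth, with $|\Psi_n|\le CW$ and $\Psi_n\to\Psi$ locally uniformly. Let $G_n\to G$ uniformly in $\bar B_1$, with $G$ continuous. Suppose that, for both signs,*
$$-\varepsilon_nI\Psi_n\pm q\cdot\nabla\Psi_n\le\varepsilon_n(\ell_n+G_n)+\varpi\qquad\text{in }\bar B_1.\tag{4.1}$$
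*Then $I\Psi(0)$ converges absolutely, and*
$$\liminf_{n\to\infty}\ell_n\ge-I\Psi(0)-G(0).$$

*Proof.* Since $\varepsilon_nI\Psi_n\to0$ in the sense of distributions, we have $|q\cdot\nabla\Psi|\le\varpi$ in $B_1\setminus\{0\}$. Integration along rays gives
$$|\Psi(z)-\Psi(0)|\le C_0|z|^\sigma\qquad\text{for }|z|\le1.$$
This and (3.2) prove the absolute convergence.

It also shows that $\Psi-2C_0|z|^\sigma$ has a strict maximum over $\bar B_1$ at $0$. So $\Psi_n-2C_0|z|^\sigma$ attains its maximum over $\bar B_1$ at points $z_n\to0$. If $z_n\neq0$, then
$$q(z_n)\cdot\nabla\Psi_n(z_n)=2C_0\sigma|z_n|^\alpha\ge\varpi(z_n).$$
If $z_n=0$, both $q$ and $\varpi$ vanish there. In either case, (4.1) gives
$$\ell_n\ge-I\Psi_n(z_n)-G_n(z_n).$$

For $\sigma\in[1,2]$ and all $y,z$,
$$\tfrac12(|y+z|^\sigma+|y-z|^\sigma)\le(|y|^2+|z|^2)^{\sigma/2}\le|y|^\sigma+|z|^\sigma .$$
By maximality, $\delta\Psi_n(z_n,z)\le2C_0|z|^\sigma$ for $|z|\le\frac12$ and large $n$. For $r<\frac12$, dominated convergence on $\{|z|>r\}$ now yields
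$$\liminf_{n\to\infty}\ell_n\ge-2C_0\int_{|z|\le r}|z|^\sigma d\nu-\int_{|z|>r}\delta\Psi(0,z)\,d\nu-G(0).$$
Let $r\to0$. ∎

**Proposition 4.2.** *Along a sequence $\varepsilon\to0$, suppose that $u_\varepsilon\to u$ and $\pi_\varepsilon\to\pi_*$. Let $\mu_*$ be the marginal of $\pi_*$. Then, along this sequence, for all $v\in\mathcal S$ and $\mu\in\mathfrak M$,*
$$\mathcal J_g(v,\mu_*)\le\liminf\frac{\lambda_\varepsilon-\lambda_0}\varepsilon\le\limsup\frac{\lambda_\varepsilon-\lambda_0}\varepsilon\le\mathcal J_g(u,\mu).\tag{4.2}$$

*Proof. Upper bound.* For every constant vector $\xi$, the function $u_\varepsilon$ is a viscosity subsolution of a linear equation with constant coefficients, with right side $L(\cdot,\xi)+\varepsilon g_\varepsilon-\lambda_\varepsilon$. Therefore, classically,
$$-\varepsilon Iu_\varepsilon^\rho+\xi\cdot\nabla u_\varepsilon^\rho\le L(\cdot,\xi)^\rho+\varepsilon g_\varepsilon^\rho-\lambda_\varepsilon .\tag{4.3}$$
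Indeed, the sup-convolutions of $u_\varepsilon$ are semiconvex and satisfy the linear inequality a.e., up to a locally uniformly small error. Their second differences are bounded below, so $I$ commutes with mollification by Tonelli's theorem. Passing to the limit gives (4.3).

Let $\pi$ be a Mather measure with marginal $\mu$. Write (4.3) at $x\pm z$ with the vectors $\xi\pm q$. Average the two inequalities and integrate against $\pi$. By (3.5) and (S), the function $\Psi_\varepsilon=\Psi[u_\varepsilon^\rho,\pi]$ satisfies
$$-\varepsilon I\Psi_\varepsilon\pm q\cdot\nabla\Psi_\varepsilon\le\lambda_0-\lambda_\varepsilon+\varepsilon\Psi[g_\varepsilon^\rho,\pi]+\varpi+\varepsilon^2\qquad\text{in }\bar B_1,$$
provided $\rho=\rho(\varepsilon)\le\varepsilon$ is small enough.

By Proposition 2.2 and Lemma 3.3, we may apply Lemma 4.1 with
$$\ell_n=(\lambda_0-\lambda_\varepsilon)/\varepsilon,\qquad\Psi=\Psi[u,\pi],\qquad G(0)=\int g\,d\mu.$$
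Its conclusion is the last inequality in (4.2).

*Lower bound.* By (3.3) and the continuity of $\mathcal J$, we may assume that $v\in\mathcal S_c$. Put $\Psi_\varepsilon=-\Psi[v^\rho,\pi_\varepsilon]$, with $\rho=\rho(\varepsilon)\le\varepsilon$ small. By (3.6) and Lemma 3.3,
$$-\varepsilon I\Psi_\varepsilon\pm q\cdot\nabla\Psi_\varepsilon\le\lambda_\varepsilon-\lambda_0-\varepsilon\int g_\varepsilon\,d\pi_\varepsilon+\varpi+\varepsilon^2\qquad\text{in }\bar B_1.$$
The functions $\Psi_\varepsilon$ are uniformly bounded and uniformly Lipschitz, and they converge to $-\Psi[v,\pi_*]$. Lemma 4.1 with $\ell_n=(\lambda_\varepsilon-\lambda_0)/\varepsilon$ gives the first inequality in (4.2). ∎

**Remark 4.1.** The proof that $\limsup(\lambda_\varepsilon-\lambda_0)/\varepsilon$ is finite uses (S) only at points in the support of one Mather measure.

## 5. Uniqueness of the limit

**Proposition 5.1.** *Two maximizers of $J$ in $\mathcal S$ differ by a constant.*

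*Proof.* Let $v,\tilde v$ be maximizers, with common value $J_*$, and suppose that $h=v-\tilde v$ is not constant. Since $J$ is invariant under addition of constants, we may assume that $h$ takes both signs. Put $w=\max\{v,\tilde v\}\in\mathcal S$.

Let $\mu\in\mathfrak M$ be concentrated on $\{h\ge0\}$. We have $w=v+h^-$, and $h^-=0$ $\mu$-a.e. By the symmetry of $\nu$,
$$\mathcal J(w,\mu)=\mathcal J(v,\mu)+\iint h^-(x+z)\,\nu(dz)\,\mu(dx).\tag{5.1}$$
The last term is positive, since $h^->0$ on a nonempty open set and $\nu$ has full support in $\mathcal X$. Hence $\mathcal J_g(w,\mu)>J_*$. If $\mu$ is concentrated on $\{h<0\}$, the same conclusion follows from $w=\tilde v+h^+$.

By Lemma 3.2(ii), every $\mu\in\mathfrak M$ is a convex combination of measures of these two kinds. So $\mathcal J_g(w,\mu)>J_*$ for all $\mu\in\mathfrak M$. The minimum over $\mathfrak M$ is attained, so $J(w)>J_*$, a contradiction. ∎

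*Proof of Theorem 3.1.* By Proposition 2.2 and Lemma 3.3, every sequence $\varepsilon\to0$ has a subsequence as in Proposition 4.2. Along it, $u$ solves $H(x,\nabla u)=f-\lambda_0$ and $\mu_*\in\mathfrak M$.

Taking $v=u$ and $\mu=\mu_*$ in (4.2) shows that $(\lambda_\varepsilon-\lambda_0)/\varepsilon$ has a limit $\lambda_1$ along the subsequence. Then (4.2) gives
$$J(v)\le\mathcal J_g(v,\mu_*)\le\lambda_1\le J(u)\qquad\text{for all }v\in\mathcal S.$$
So $u$ maximizes $J$, and $\lambda_1=\max_{\mathcal S}J$. By Proposition 5.1, neither $u$ nor $\lambda_1$ depends on the subsequence. This proves (a) and (b), and (c) is (4.2). ∎

*Proof of Theorem 1.1(i).* Here $L=f+|\xi|^{m'}/m'$ satisfies (S) with $k=\max\{m,2\}$, and $\sigma=1+\alpha/k>2s$. We have $\lambda_0=\min f$, and $\mathfrak M$ consists of all probability measures on $\arg\min f$. The claim follows from Theorem 3.1. ∎

*Proof of Theorem 1.2.* We only have to remove the growth condition (H).

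Choose $R_1$ such that $H(x,p)>1-\lambda_0$ for $|p|\ge R_1-1$. By the standard modification [14], there is a Tonelli Hamiltonian $\tilde H$ equal to $H$ for $|p|\le R_1$ and to $A|p|^2+B$ for large $|p|$. It has the same $\lambda_0$, $\mathcal S$ and $\mathfrak M$. It satisfies (H), and its Lagrangian $\tilde L$ has bounded second derivatives. Let $(u_\varepsilon,\lambda_\varepsilon)$ be solutions for $\tilde H$. By Theorem 3.1, they have the asserted behavior as $\varepsilon\to0$.

We claim that they are uniformly semiconcave. Fix $z$, and put
$$U(t,x)=\tfrac12\sum_\pm u_\varepsilon^\rho(x\pm tz),\qquad 0\le t\le1.$$
Write (4.3) at $x\pm tz$ with the vectors $\xi\pm z$. Average, and take the supremum over $\xi$. As $\rho\to0$, this gives
$$\partial_tU-\varepsilon IU+\tilde H(x,\nabla U)\le-\lambda_\varepsilon+C|z|^2+o(1).$$
Since $u_\varepsilon$ is a supersolution, for $\eta>0$ and small $\rho$ the function $U-u_\varepsilon-(C|z|^2+\eta)t$ attains its maximum at $t=0$. Letting $\rho\to0$ and then $\eta\to0$, we get $\delta u_\varepsilon(x,z)\le C|z|^2$.

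Semiconcavity gives, for every $r>0$,
$$\operatorname{Lip}(u_\varepsilon)\le\operatorname{Lip}(u)+Cr+2\|u_\varepsilon-u\|_\infty/r.$$
Since $\operatorname{Lip}(u)\le R_1-1$, we have $\operatorname{Lip}(u_\varepsilon)<R_1$ for small $\varepsilon$. So $u_\varepsilon$ solves (1.2).

Finally, let $(u',\lambda')$ be another solution of (1.2). Maximize $u_\varepsilon(x)-u'(y)-|x-y|^2/\eta$ and let $\eta\to0$. The gradients stay bounded because $u_\varepsilon$ is Lipschitz. At some maximum point $x_0$ of $u_\varepsilon-u'$, we obtain for every $r>0$
$$\lambda_\varepsilon-\lambda'\le\varepsilon\int_{|z|>r}\delta(u_\varepsilon-u')(x_0,z)\,d\nu\le0 .$$
Exchanging the two solutions gives $\lambda'=\lambda_\varepsilon$. The integral then vanishes for all $r$, so $u_\varepsilon-u'$ is constant. ∎

## 6. Non-convergence at the critical regularity

We prove Theorem 1.1(ii). The proof works equally well on $\mathbb T^d$. As in [26], we make two wells alternate in being the cheaper one on widely separated scales.

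Let $m\ge2$, $\alpha=m(2s-1)\le2$, $a_1=0$ and $a_2=e_1/2$. Choose $f_0$ satisfying (F1)–(F2), smooth and positive away from $a_1,a_2$, and equal to $|x-a_i|^\alpha$ in $B_{1/8}(a_i)$. Fix a smooth function $\zeta:\mathbb R\to[0,1]$, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$.

Let $t_1=\log\frac1{16}$. The numbers $t_{n+1}<t_n-1$ will be chosen below. Starting from $\Theta_i^0\equiv1$, define
$$\Theta_i^n(t)=\zeta(t-t_n)\,\Theta_i^{n-1}(t)+\big(1-\zeta(t-t_n)\big)\cdot\begin{cases}e^t,& i\equiv n \pmod 2,\\ 1,&\text{otherwise}.\end{cases}$$
Put $f_n(x)=\Theta_i^n(\log|x-a_i|)\,|x-a_i|^\alpha$ in $B_{1/8}(a_i)$, and $f_n=f_0$ elsewhere.

The transition intervals are disjoint, so the functions $\Theta^n_i$ are bounded in $C^2$ uniformly in $n$. Hence $0\le f_n\le|x-a_i|^\alpha$ and $|D^2f_n|\le C|x-a_i|^{\alpha-2}$ near $a_i$. It follows that $|\delta f_n(x,z)|\le C|z|^\alpha$, locally uniformly in $x$ and uniformly in $n$. The limit $f=\lim f_n$ therefore belongs to $\mathcal C^\alpha$ and satisfies (F1)–(F2). Moreover,
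$$\|f-f_n\|_\infty\le e^{\alpha t_{n+1}}.$$

For fixed $n$, call the two wells $a$ and $b$, so that $f_n=|x-a|^{\alpha+1}$ near $a$ and $f_n=|x-b|^\alpha$ near $b$. Let $S$ be the distance associated with the metric $(mf_n)^{1/m}|dx|$. Then
$$S(a,b)\ge c_0:=\int_{1/16}^{1/8}(mr^\alpha)^{1/m}dr .$$

**Lemma 6.1.** *Fix $n$. For all small $\varepsilon$, every solution $u_\varepsilon$ of (1.1) in the class (E), with a continuous potential $\tilde f$ satisfying $\|\tilde f-f_n\|_\infty\le\varepsilon^2$, has $u_\varepsilon(b)-u_\varepsilon(a)\ge c_0/2$.*

*Proof.* Suppose that this fails along a sequence $\varepsilon\to0$. We are in the setting of (2.1), with potential $f_n$ and $g_\varepsilon\to0$. By Proposition 2.2 and Lemma 3.3, a subsequence of the normalized solutions converges to some $u$. It is bounded below, solves $|\nabla u|^m/m=f_n$, and satisfies $u(b)-u(a)\le c_0/2$.

The Dirac mass at $(a,0)$ is a Mather measure. At this point, (S) holds with $k=m$ and the exponent $\min\{\alpha+1,m\}>\alpha$, so (3.2) is satisfied. By Remark 4.1,
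$$\lambda_\varepsilon\le C\varepsilon .\tag{6.1}$$

Since $f_n$ is coercive and vanishes only at $a$ and $b$, the representation formula for the eikonal equation [23] gives
$$u=\min\{u(a)+S(a,\cdot),\ u(b)+S(b,\cdot)\}.$$
Now $u(b)<u(a)+S(a,b)$. So on a small ball $\bar B_{2r}(b)$,
$$u(x)=u(b)+c_1|x-b|^{2s},\qquad c_1=\frac{m^{1/m}}{2s}.$$

For $\eta>0$, let
$$\psi(x)=\frac{c_1}2\big[(\eta^2+|x-b|^2)^s-\eta^{2s}\big].$$
On $\bar B_{2r}(b)$ we have $|\nabla\psi|^m/m\le f_n$, and $u-\psi$ has a strict minimum at $b$. So $u_\varepsilon-\psi$ has minimum points $y_\varepsilon\to b$ in this ball. The supersolution inequality and (6.1) give
$$\int_{|z|\le r}\delta\psi(y_\varepsilon,z)\,d\nu+\int_{|z|>r}\delta u_\varepsilon(y_\varepsilon,z)\,d\nu\le\frac{\lambda_\varepsilon+\varepsilon^2}{\varepsilon}\le C .$$
Letting $\varepsilon\to0$, we find $\int_{|z|\le r}\psi(b+z)\,d\nu\le C$, with $C$ independent of $\eta$. Letting $\eta\to0$, we obtain $\int_{|z|\le r}|z|^{2s}d\nu<\infty$, which is false. ∎

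*Proof of Theorem 1.1(ii).* Given $f_n$, choose $\varepsilon_n<1/n$ for which Lemma 6.1 applies. Then choose $t_{n+1}<t_n-1$ with $e^{\alpha t_{n+1}}\le\varepsilon_n^2$. For the limit potential $f$, the numbers $u_{\varepsilon_n}(a_2)-u_{\varepsilon_n}(a_1)$ are alternately at least $c_0/2$ and at most $-c_0/2$. ∎

## 7. The parabolic problem on the time scale $1/\varepsilon$

In this section $I=-(-\Delta)^s$ and $f=0$, and $\|\cdot\|$ is the supremum norm. Put $T^\varepsilon_tw_0=w^\varepsilon(t/\varepsilon,\cdot)-\lambda_0t/\varepsilon$. For $g\in C(\mathbb T^d)$, let $R^\varepsilon_\tau g$ be the solution of
$$\frac\varepsilon\tau(w-g)-\varepsilon Iw+H(x,\nabla w)=-\lambda_0\quad\text{in }\mathbb T^d .\tag{7.1}$$
By the comparison principle [8], $T^\varepsilon_t$ and $R^\varepsilon_\tau$ are order-preserving contractions that commute with the addition of constants. The implicit Euler scheme converges to the viscosity solution [10], so $T^\varepsilon_t$ is the semigroup generated by the resolvents $R^\varepsilon_\tau$.

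Apply the Crandall–Liggett estimates [15] to the datum $R^\varepsilon_\tau g$, on which the generator has norm at most $\|g-R^\varepsilon_\tau g\|/\tau$. For all $\tau>0$ this gives
$$\begin{aligned}\|T^\varepsilon_tg-(R^\varepsilon_{t/n})^ng\|&\le\Big(2+\frac{2t}{\tau\sqrt n}\Big)\|g-R^\varepsilon_\tau g\|,\\ \|T^\varepsilon_tg-T^\varepsilon_{t'}g\|&\le\Big(2+\frac{|t-t'|}{\tau}\Big)\|g-R^\varepsilon_\tau g\|.\end{aligned}\tag{7.2}$$

**Lemma 7.1.** *As $\varepsilon\to0$, $R^\varepsilon_\tau g$ converges uniformly to $R_\tau g$, which solves $H(x,\nabla w)=-\lambda_0$. If $g$ itself solves this equation, then $R_\tau g\to g$ uniformly as $\tau\to0$.*

*Proof.* Equation (7.1) is of the form (2.1). The Lévy measure is $\nu+\tau^{-1}\mathbf 1_{[-1/2,1/2]^d}\,dz$, the perturbation is $g/\tau$, and the ergodic constant is $\lambda_0+\varepsilon\tau^{-1}\int w\,dx$. By Theorem 3.1(a) and (b), $R^\varepsilon_\tau g$ converges to a solution $w$ of the limit equation. Moreover, $w$ maximizes
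$$\int v\,dx+M(v),\qquad M(v)=\min_{\mu\in\mathfrak M}\Big\{\tau\mathcal J(v,\mu)+\int(g-v)\,d\mu\Big\},$$
and the maximum equals $\int w\,dx$. In particular, $M(w)=0$.

Let $v\in\mathcal S$ satisfy $M(v)\ge0$. By Lemma 3.2(ii) and (5.1), $M(\max\{v,w\})\ge0$. Hence $\int\max\{v,w\}\,dx\le\int w\,dx$, that is, $v\le w$. Thus $w=R_\tau g$.

Now let $g$ be a solution. Since $\mathcal J$ is bounded, (1.5) gives
$$R_\tau g\ge g-C\tau,\qquad\int(R_\tau g-g)\,d\mu\le C\tau\quad\text{for }\mu\in\mathfrak M.$$
The functions $R_\tau g$ are uniformly Lipschitz. Each limit point as $\tau\to0$ is therefore a solution that agrees with $g$ on the supports of all $\mu\in\mathfrak M$. Two solutions that agree there are equal [16, 20]. ∎

*Proof of Theorem 1.3.* Let $g$ be a solution of the limit equation. In (7.2), let $\varepsilon\to0$, then $n\to\infty$, and then $\tau\to0$. By Lemma 7.1, the limits $\lim_{\varepsilon\to0}T^\varepsilon_tg$ and $\lim_{n\to\infty}(R_{t/n})^ng$ exist and coincide. The first is locally uniform in $t\ge0$. The common limit $T_tg$ is again a solution, and $T_t$ inherits the semigroup property.

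For general $w_0$ and fixed $t_0$, we have
$$T^\varepsilon_tw_0=T^\varepsilon_{t-\varepsilon t_0}\big(w^\varepsilon(t_0)-\lambda_0t_0\big).$$
As $\varepsilon\to0$, the function in parentheses converges uniformly to $w^0(t_0)-\lambda_0t_0$. This is arbitrarily close to $w_\infty$ when $t_0$ is large. The contraction property gives the asserted convergence.

It remains to let $t\to\infty$. There is $\kappa_0>0$ with $\nu\ge\kappa_0\,dz$ on $[-\frac12,\frac12]^d$. Write $Iw=I'w+\kappa_0(\int w\,dx-w)$, where $I'$ is again a Lévy operator. Comparison in (7.1) then yields
$$\operatorname{osc}(R^\varepsilon_\tau g-R^\varepsilon_\tau\tilde g)\le(1+\kappa_0\tau)^{-1}\operatorname{osc}(g-\tilde g).$$
Also, $T^\varepsilon_tu_\varepsilon=u_\varepsilon+t(\lambda_\varepsilon-\lambda_0)/\varepsilon$, so $T_tu=u+\lambda_1t$. Consequently,
$$\operatorname{osc}(T_tg-\lambda_1t-u)\le e^{-\kappa_0t}\operatorname{osc}(g-u).$$
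By order preservation, the maximum of $T_tg-\lambda_1t-u$ is nonincreasing in $t$ and its minimum is nondecreasing. So this function converges to a constant at the rate $e^{-\kappa_0t}$. ∎

## References

[1] N. Anantharaman, R. Iturriaga, P. Padilla, H. Sánchez-Morgado, *Physical solutions of the Hamilton–Jacobi equation*, Discrete Contin. Dyn. Syst. Ser. B 5 (2005).

[2] J.-P. Aubin, I. Ekeland, *Applied Nonlinear Analysis*, Wiley, 1984.

[6] G. Barles, E. Chasseigne, A. Ciomaga, C. Imbert, *Large time behavior of periodic viscosity solutions for uniformly parabolic integro-differential equations*, Calc. Var. PDE 50 (2014).

[7] G. Barles, C. Imbert, *Second-order elliptic integro-differential equations: viscosity solutions' theory revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).

[8] G. Barles, S. Koike, O. Ley, E. Topp, *Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians*, Calc. Var. PDE 54 (2015).

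[9] G. Barles, O. Ley, E. Topp, *Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior*, Nonlinearity 30 (2017).

[10] G. Barles, P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991).

[11] U. Bessi, *Aubry–Mather theory and Hamilton–Jacobi equations*, Comm. Math. Phys. 235 (2003).

[12] A. Biswas, E. Topp, *Nonlocal ergodic control problem in $\mathbb R^d$*, arXiv:2305.19527.

[13] Q. Chen, Z.-X. Zhu, *A new selection problem for degenerate viscous Hamilton–Jacobi equations*, arXiv:2605.12996.

[14] G. Contreras, R. Iturriaga, G. P. Paternain, M. Paternain, *The Palais–Smale condition and Mañé's critical values*, Ann. Henri Poincaré 1 (2000).

[15] M. G. Crandall, T. M. Liggett, *Generation of semi-groups of nonlinear transformations on general Banach spaces*, Amer. J. Math. 93 (1971).

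[16] A. Davini, A. Fathi, R. Iturriaga, M. Zavidovique, *Convergence of the solutions of the discounted Hamilton–Jacobi equation*, Invent. Math. 206 (2016).

[17] J. Droniou, C. Imbert, *Fractal first-order partial differential equations*, Arch. Ration. Mech. Anal. 182 (2006).

[18] L. C. Evans, D. Gomes, *Effective Hamiltonians and averaging for Hamiltonian dynamics I*, Arch. Ration. Mech. Anal. 157 (2001).

[19] A. Fathi, *Sur la convergence du semi-groupe de Lax–Oleinik*, C. R. Acad. Sci. Paris Sér. I 327 (1998).

[20] A. Fathi, *Weak KAM Theorem in Lagrangian Dynamics*, lecture notes, 2008.

[21] D. Gomes, *Generalized Mather problem and selection principles for viscosity solutions and Mather measures*, Adv. Calc. Var. 1 (2008).

[22] P. Imkeller, I. Pavlyukevich, *Metastable behaviour of small noise Lévy-driven diffusions*, ESAIM Probab. Stat. 12 (2008).

[23] H. Ishii, H. Mitake, *Representation formulas for solutions of Hamilton–Jacobi equations with convex Hamiltonians*, Indiana Univ. Math. J. 56 (2007).

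[24] H. R. Jauslin, H. O. Kreiss, J. Moser, *On the forced Burgers equation with periodic boundary conditions*, Proc. Sympos. Pure Math. 65 (1999).

[25] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, *Homogenization of Hamilton–Jacobi equations*, unpublished manuscript, 1987.

[26] Z. Liu, H. V. Tran, Y. Yu, *Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems*, preprint, 2026.

[27] R. Mañé, *Generic properties and problems of minimizing measures of Lagrangian systems*, Nonlinearity 9 (1996).

[28] B. Ziliotto, *Convergence of the solutions of the discounted Hamilton–Jacobi equation: a counterexample*, J. Math. Pures Appl. 128 (2019).
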